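\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\git}{/\!\!/}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\e}{\epsilon}
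\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hecke cycles in arbitrary rank]{Hecke cycles and Kirwan's desingularization in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space of semistable bundles of rank $r$ and fixed determinant of degree $d$ on a curve. For $r=2$ and $d=0$, Choe, Choy and Kiem showed that Kirwan's desingularization is a blow-up of the moduli space of Hecke cycles along a smooth center. We prove that this holds whenever $\gcd(r,d)\le 2$, and in no other case. More precisely, in every rank and degree the morphism exists, and the space of Hecke cycles is smooth, exactly over the polystable bundles with at most two stable summands. As $\gcd(r,d)$ grows, every toric singularity, normal or not, appears on the space of Hecke cycles. For $\gcd(r,d)=2$ we also compute its Betti numbers.
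\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge2$ and a line bundle $\xi$ of degree $d$ on it. The moduli space $M$ of semistable bundles of rank $r\ge2$ and determinant $\xi$ is a normal projective variety. Throughout the paper we leave aside the case $g=r=2$, in which $M$ is smooth. Then the smooth locus of $M$ is the set $M^s$ of stable bundles, and $M^s\ne M$ when $\gcd(r,d)>1$.

For $r=2$ and $\xi=\cO_X$, three smooth models of $M$ are classical:

(1) the space $\bS$ of Seshadri \cite{Se}, built from limits of matrix algebras,

(2) the space $\bN$ of Hecke cycles of Narasimhan and Ramanan \cite{NR},

(3) the iterated blow-up $\bK$ of Kirwan \cite{K1,K2}.

Kiem and Li \cite{KL} found a morphism $\bK\to\bS$ and factored it into two blow-downs. Choe, Choy and Kiem \cite{CCK} then proved that the birational map $\rho:\bK\dashrightarrow\bN$ is a morphism and that $\bN$ is the variety in the middle. Thus there is a chain
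\begin{equation}\label{chain}
\bK\xrightarrow{\ \rho\ }\bN\longrightarrow\bS
\end{equation}
of blow-ups with smooth centers. Later Kiem \cite{Ki} interpreted Kirwan's partial desingularization in terms of stable maps, again in rank 2.

The three constructions make sense for all $r$ and $d$, once Hecke cycles are viewed as subschemes of the Hecke correspondence. We determine exactly how far \eqref{chain} extends. The \emph{length} of a point of $M$ is the number of stable summands of its polystable bundle, counted with multiplicity. Our main result (Theorem \ref{main}) says that \eqref{chain} is a chain of blow-ups of smooth varieties over the points of length at most 2, while over \emph{every} other point $\bN$ is singular and $\rho$ has a point of indeterminacy. In particular,
$$
\rho\text{ is a morphism}\iff\bN\text{ is smooth}\iff\gcd(r,d)\le2 .
$$
So the theorem of \cite{CCK} holds in every even rank, for each degree with $\gcd(r,d)=2$, and its extension to all ranks and degrees is false. The failure is severe: each toric singularity occurs on $\bN$ once $\gcd(r,d)$ is large (Theorem \ref{universal}).

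Narasimhan and Ramanan placed their cycles in a moduli space of bundles of degree $-1$. For $\xi=\cO_X$ this can be done in any rank. The resulting space is our $\bN$ when $r=2$, and for every $r\ge3$ it is singular and receives no morphism from $\bK$ extending the identity of $M^s$ (Theorem \ref{degzero}).

The proof in \cite{CCK} constructs families of Hecke cycles through elementary modifications. We argue differently. On a Luna slice, $\bN$ is the blow-up of certain modules of covariants. For two equal summands these modules are governed by one symmetric $3\times3$ matrix, and the two centers in \eqref{chain} come from its degeneracy loci. This is a Lie algebra version of Seshadri's use of ternary quadratic forms \cite{Se}, and it recovers the complete conics of \cite{KL}. For distinct summands the modules are spanned by flows on a directed graph, and the problem becomes combinatorial.

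Some related results should be mentioned. Le Bruyn and Reichstein \cite{LR} showed that the variety of limits of matrix algebras, on which Seshadri's construction rests, is singular for matrices of size at least 3. Our local model for two equal summands is the main component of the invariant Hilbert scheme of $SO(3)$ acting on $(\cc^3)^h$; for $h=3$ it was proved smooth by Lehn and Terpereau \cite{LT}. Our local model for distinct summands is the coherent component of a toric Hilbert scheme \cite{SST,HS}. Non-normal coherent components were found for other gradings in \cite{SST,CMT}.

Sections 2 and 3 introduce the varieties and their local models and state the theorems. Sections 4 and 5 prove the main theorem, and section 6 constructs the toric singularities. Section 7 contains the comparison with the definition in \cite{NR}. In section 8 we find the Poincar\'e polynomial of $\bN$ when $\gcd(r,d)=2$.

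\section{Moduli space of Hecke cycles}

Write $\pi:\fR\to M=\fR\git G$ for the usual presentation, where $\fR$ is a smooth subvariety of a Quot scheme and $G$ is a projective linear group. Let $\cU$ be the universal bundle on $\fR\times X$. A point of $\pp\cU^*$ gives a bundle $E$, a point $x\in X$ and a nonzero form $\nu:E_x\to\cc$ up to scale. Equivalently, it gives an elementary modification $\ker(\nu:E\to\cc_x)\subset E$. The \emph{Hecke correspondence} is the quotient
$$
Q=\pp\cU^*\git G=\Proj_{M\times X}\bigoplus_{k\ge0}\Bigl((\pi\times1_X)_*\bigl(\Sym^{rk}\cU\otimes(\det\cU)^{-k}\bigr)\Bigr)^G .
$$
By the Hilbert--Mumford criterion, $(E,x,\nu)$ is semistable if and only if $\nu$ is nonzero on every nonzero subbundle of $E$ of slope $d/r$. This is parabolic stability for a small weight \cite{MS}. If an automorphism $\alpha$ of $E$ multiplies such a $\nu$ by $c$, then $\nu$ kills the image of $\alpha-c$, so $\alpha=c$. Hence $G$ acts freely on the semistable points, and $Q$ is smooth and projective. The projection $\psi:Q\to M$ is smooth over $M^s$, with fiber $\pp E^*$ over $E$.

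\begin{definition}
The fibers of $\psi$ over $M^s$ are the \emph{good Hecke cycles}. The \emph{moduli space of Hecke cycles} $\bN$ is the closure in $\Hilb(Q)$ of the set of good Hecke cycles, with its reduced structure. For $C\in\bN$ and $x\in X$, we write $C_x$ for the fiber of $C\to X$.
\end{definition}

A good Hecke cycle has trivial normal bundle of rank $\dim M$. So $\bN$ is an irreducible component of $\Hilb(Q)$, birational to $M$.

\begin{lemma}
The birational map $\varphi:\bN\dashrightarrow M$ is a morphism. It is an isomorphism over $M^s$.
\end{lemma}
\begin{proof}
The universal cycle $\cC$ is flat over $\bN$ with integral generic fiber, so it is integral. Approaching $C\in\bN$ along an arc of good cycles, we see that $\psi(C)$ is a point. Let $f$ be a regular function on an affine neighborhood of this point. Over a neighborhood of $C$, the rational function $\varphi^*f$ pulls back to the regular function $\psi^*f$ on $\cC$. By faithful flatness, $\varphi^*f$ is regular at $C$. Over $M^s$ the morphism $\varphi$ has a section with dense image, which gives the second claim.
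\end{proof}

Thus a birational morphism $T\to M$ of varieties lifts to $\bN$ if and only if the strict transform of $Q$, meaning the closure of the generic fiber in $T\times_MQ$, is flat over $T$.

We need the same notion for a coherent sheaf $\cF$ on a variety $Y$. For a dominant morphism $f:T\to Y$ of varieties, put $f^\flat\cF=f^*\cF/\text{torsion}$. Let $\Bl(\cF)$ be the closure of the generic point of $Y$ in the Grassmannian of quotients of $\cF$ whose rank is the generic rank of $\cF$. Then $f$ lifts to $\Bl(\cF)$ if and only if $f^\flat\cF$ is locally free. Fixing $x\in X$, we define the analogue of Seshadri's space by
$$
\bS=\Bl\bigl((\pi_*\mathcal{E}nd\,\cU_x)^G\bigr).
$$
It is the smallest modification of $M$ on which the algebras $\End(E_x)$, $E\in M^s$, acquire flat limits in this sense.

\section{Kirwan's desingularization}

Kirwan's procedure \cite{K1,K2} blows up the locus in $\fR$ where the stabilizer has maximal dimension, and removes the proper transform of the set of points whose orbit closures meet this locus. It is repeated until all stabilizers are finite. The quotient is the \emph{partial desingularization} $\tilde M$.

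Let $\ell(m)$ be the length of $m\in M$, so that $\ell(m)\le\gcd(r,d)$. Let $M^{\le2}$ be the open set where $\ell\le2$, and $M^\circ$ the open set where the stable summands are pairwise non-isomorphic. Over $M^{\le2}$, blowing up the singular locus of $\tilde M$ gives a smooth variety (see section \ref{two}). We let $\bK$ be any projective resolution of $\tilde M$ which equals this blow-up over $M^{\le2}$ and is an isomorphism over the smooth locus of $\tilde M$. If $\gcd(r,d)\le2$, there is no choice.

Let $m$ be represented by $E=\bigoplus_iS_i\otimes V_i$, with $S_i$ stable and pairwise non-isomorphic. Put
$$
H=\Aut(E)/\cc^*,\qquad W=\Ext^1(E,E)_0,\qquad Y=W\git H,
$$
where the subscript means trace zero. Represent $w\in W$ by a harmonic form, using Hermite--Einstein metrics on the $S_i$, and let $E_w=(E,\bar\partial+w)$. We use Luna's slice theorem in the following form \cite[Theorem 1.1 and \S6]{To}; the relations appearing there vanish on a curve.
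\begin{itemize}
\item There is an analytic neighborhood $Y'$ of $0$ in $Y$, with preimage $W'\subset W$, such that the family $\{E_w\}$ identifies $[W'/H]$ with the part of $[\fR/G]$ over a neighborhood of $m$.
\item View $w$ as a representation of the Ext quiver of the $S_i$, and allow any dimension vector. Then $w\mapsto E_w$ is an equivalence between nilpotent representations and iterated extensions of the $S_i$.
\end{itemize}
Kirwan's procedure depends only on the quotient stack, so it can be carried out on $W$. When $\ell(m)\le2$, we write $\bK_Y\to Y$ for the resulting model of $\bK$.

For a representation $U$ of $H$, let $\cM(U)=(\cc[W]\otimes U)^H$ be its module of covariants. Put
$$
U_k=\Sym^{rk}E_x\otimes(\det E_x)^{-k},\qquad Q_Y=\Proj\bigoplus_{k\ge0}\cM(U_k).
$$
The representation $U_k$ does not depend on $x$.

\begin{proposition}\label{local}
The variety $\bN_Y=\Bl(\cM(U_k))$ is the same for all sufficiently divisible $k$. For small $Y'$, the spaces $\bN$ and $\bS$ agree over $Y'$ with $\bN_Y$ and $\bS_Y=\Bl(\cM(\End E_x))$. Locally on $X$, the universal cycle is the product of $X$ with the strict transform of $Q_Y$.
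\end{proposition}
\begin{proof}
Since $\Aut(E)$ is reductive, the identity of $E_x$ extends to an equivariant trivialization of the family $\{E_w\}$ over $W'\times X'$, where $X'$ is a disc around $x$ and $Y'$ has been shrunk. This proves the claim about $\bS$. Finitely many such discs cover $X$, and $Q$ is isomorphic to $Q_Y\times X'$ over each $Y'\times X'$. So on a modification of $Y'$, the strict transform of $Q$ is flat if and only if that of $Q_Y$ is flat. The universal property of Hilbert schemes holds also for analytic families. It identifies $\bN$ over $Y'$ with the closure of the generic point of $Y$ in $\Hilb(Q_Y/Y)$. For sufficiently divisible $k$, Grothendieck's embedding of the Hilbert scheme into the Grassmannian of quotients of $\cM(U_k)$ identifies this closure with $\Bl(\cM(U_k))$.
\end{proof}

The trivial summand $W^H$ of $W$ only multiplies the local models by an affine space, and we discard it from now on. Here are our results.

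\begin{theorem}\label{main}
For $m\in M$ the following are equivalent:
\begin{enumerate}
\item $\ell(m)\le2$;
\item $\rho:\bK\dashrightarrow\bN$ is regular at all points over $m$;
\item $\bN$ is smooth at all points over $m$.
\end{enumerate}
Over $M^{\le2}$, the varieties $\bK$, $\bN$, $\bS$ are smooth, and $\bK\to\bN$ and $\bN\to\bS$ are blow-ups along smooth subvarieties of codimension $3$ and $6$ respectively. Both centers lie over the bundles of the form $S\oplus S$. In particular, the chain \eqref{chain} exists on all of $M$ if and only if $\gcd(r,d)\le2$.
\end{theorem}

\begin{theorem}\label{universal}
Let $P$ be a finitely generated submonoid of a lattice, with no invertible element other than $0$. If $\gcd(r,d)$ exceeds a constant depending only on $P$, then every analytic germ of $\Spec\cc[P]$, multiplied by a smooth germ, is a germ of $\bN$ at a point over $M^\circ$. In particular, $\bN$ is neither normal nor Cohen--Macaulay when $\gcd(r,d)$ is large.
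\end{theorem}

Now let $\xi=\cO_X$, and let $M_X$ be the moduli space of stable bundles of rank $r$ with determinant $\cO_X(-x)$ for some $x\in X$. For stable $E$, elementary modification embeds $\pp E^*$ into $M_X$. Let $\bN'$ be the reduced closure of these cycles in $\Hilb(M_X)$. For $r=2$ it is the space studied in \cite{NR,CCK}.

\begin{theorem}\label{degzero}
Let $\xi=\cO_X$. If $r=2$, then $\bN\cong\bN'$. If $r\ge3$, then $\varphi^{-1}(M^\circ)$ is an open subvariety of $\bN'$, the variety $\bN'$ is singular, and $\bK\dashrightarrow\bN'$ is not a morphism. Theorem \ref{universal} holds for $\bN'$ as well.
\end{theorem}

For $r\ge3$ we do not claim that $\bN$ and $\bN'$ agree outside $\varphi^{-1}(M^\circ)$.

\section{Two summands}\label{two}

\subsection{Distinct summands}\label{middle}
Let $E=S_1\oplus S_2$ with $S_1\not\cong S_2$. Then $H=\cc^*$, and $W=\Ext^1(S_1,S_2)\oplus\Ext^1(S_2,S_1)$ has coordinates $x_i$ of weight $1$ and $y_j$ of weight $-1$. For $k>0$, the module of weight $k$ (resp. $-k$) is generated by the monomials of degree $k$ in the $x_i$ (resp. the $y_j$). Both $U_k$ and $\End E_x$ have weights of both signs. So $\bN_Y=\bS_Y$ is covered by affine spaces, one for each pair $(i,j)$, with coordinates
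$$
x_{i'}/x_i\ \ (i'\ne i),\qquad y_{j'}/y_j\ \ (j'\ne j),\qquad x_iy_j .
$$
Kirwan's procedure blows up $0$ and removes the proper transforms of $\{x=0\}$ and $\{y=0\}$. The quotient has the same charts. Hence $\bK_Y=\bN_Y=\bS_Y$ is smooth, and its fiber over $0$ is $\pp\Ext^1(S_1,S_2)\times\pp\Ext^1(S_2,S_1)$.

\subsection{Equal summands}\label{deep}
Let $E=S\oplus S$, and let
$$
h=\dim\Ext^1(S,S)=\tfrac14r^2(g-1)+1\ge3 .
$$
Then $H=SO(3)$ and $W=\fg^h$. Here $\fg$ is $\cc^3$ with its dot product, cross product and standard basis $\e_1,\e_2,\e_3$. A point of $W$ is written $(a_1,\dots,a_h)$. Let $\cM_j$ be the module of covariants of the irreducible representation of dimension $2j+1$. If $z$ denotes a variable vector in $\fg$, then
$$
\bigoplus_{j\ge0}\cM_j=\bigl(\cc[W]\otimes\cc[z]/(z\cdot z)\bigr)^H .
$$
The $SO(3)$-invariants of any number of vectors are generated by dot products and determinants \cite[II.9]{We}. So this algebra is generated by $\cM_1$ over $\cc[Y]$, and the module $\cM_1$ is generated by the $a_i$ and the $a_i\times a_j$.

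We have $\bS_Y=\Bl(\cM_1)$. Let $\cL$ be the rank 3 bundle on $\bS_Y$ induced by $\cM_1$. The cross product gives a bracket on $\cL$. In a frame $e_1,e_2,e_3$, with indices modulo 3, write
\begin{equation}\label{bracket}
[e_{i+1},e_{i+2}]=\textstyle\sum_j\beta_{ij}e_j .
\end{equation}
For a basis of $\fg$ with Gram matrix $A$ and determinant $D$, we have $\beta=DA^{-1}$ and $\det A=D^2$. Therefore $\beta$ is symmetric, and
\begin{equation}\label{gram}
A=\adj\beta,\qquad D=\det\beta,\qquad\textstyle\sum\beta_{ij}(e_i\cdot z)(e_j\cdot z)=D\,z\cdot z .
\end{equation}
Every invertible symmetric matrix $\beta$ comes from a basis of $\fg$, unique up to $H$.

\begin{lemma}\label{lemS}
$\bS_Y$ is smooth, and $\beta$ is a smooth morphism from the frame bundle of $\cL$ to the space of symmetric matrices. The locus $\beta=0$ is the Grassmannian $Gr(3,h)$. The rest of the fiber over $0\in Y$ is a Zariski locally trivial $\cc^{h-2}$-bundle over $Gr(2,h)$.
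\end{lemma}
\begin{proof}
Let $\Omega$ be the open set of $(\beta,a_1,\dots,a_h)\in\Sym^2\cc^3\times(\cc^3)^h$ such that the $a_i$ and their brackets $[a_i,a_j]$, defined by \eqref{bracket}, span $\cc^3$. Taking coordinates maps the frame bundle to $\Omega$. Conversely, by \eqref{gram} the polynomials $a_i^t(\adj\beta)a_j$ and $\det\beta\cdot\det(a_i,a_j,a_k)$ define a dominant morphism $f:\Omega\to Y$. The sheaf $f^\flat\cM_1$ is the subsheaf of $\cO_\Omega^3$ generated by the $a_i$ and $[a_i,a_j]$, so it is $\cO^3_\Omega$. This gives a morphism from $\Omega$ to the frame bundle. The two morphisms are inverse where $\det\beta\ne0$, hence everywhere. This proves the first sentence.

For $\beta=0$, the condition defining $\Omega$ says that the $a_i$ span $\cc^3$, which gives $Gr(3,h)$. By \eqref{gram}, the fiber over $0$ is the set where $\adj\beta=0$. If $\beta$ has rank 1, the bracket is that of the Heisenberg algebra, and its abelianization gives a point of $Gr(2,h)$. Where $a_1,a_2$ span the abelianization, $a_1,a_2,[a_1,a_2]$ is a frame, and the third coordinates of $a_3,\dots,a_h$ in it are arbitrary.
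\end{proof}

\begin{lemma}\label{lemN}
$\bN_Y$ is the blow-up of $\bS_Y$ along $\beta=0$.
\end{lemma}
\begin{proof}
Let $f:T\to Y$ be this blow-up. Locally on $T$ we have $\beta=u\bar\beta$, with $\bar\beta$ a nowhere vanishing section of $\Sym^2\cL$. The sheaf $\Sym^j\cL/\bar\beta\Sym^{j-2}\cL$ is locally free of rank $2j+1$. By \eqref{gram} it surjects onto $f^\flat\cM_j$, which has the same rank, so the two are equal. Each $\cM(U_k)$ is a sum of modules $\cM_j$. Hence $T$ maps to $\bN_Y$.

Conversely, $\cM_{rk/2}$ is a summand of $\cM(U_k)$. So on $\bN_Y$ the strict transform of $\Proj\bigoplus\cM_j$ is flat. The generators of $\cM_1$ embed it in a projective space, with Hilbert polynomial $2j+1$. The Hilbert scheme for this polynomial is the $\pp^5$-bundle of plane conics over the Grassmannian of planes. The plane of the conic gives a morphism $\bN_Y\to\bS_Y$. Its equation gives a lift to $\pp\Sym^2\cL$ which generically equals $[\beta]$. Since $T$ is the closure of the graph of $[\beta]$, we get the inverse morphism $\bN_Y\to T$.
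\end{proof}

By the two lemmas, $\bN_Y$ is smooth, and the $2\times2$ minors of $\bar\beta$ generate the ideal of a smooth subvariety of codimension 3 lying over $0$.

\begin{proposition}\label{propK}
$\bK_Y$ is the blow-up of $\bN_Y$ along the locus where $\bar\beta$ has rank $1$.
\end{proposition}
\begin{proof}
We first find charts for $\bK_Y$. The group $GL(h)$ acts on all the spaces involved. Blow up $0\in W$ and write $a_i=tb_i$. At a point which is not removed, some $b_i\cdot b_j$ is nonzero. Up to $GL(h)$ we may assume $b_1\cdot b_1\ne0$. This open set is induced from the $O(2)$-variety
$$
b_1=\e_1,\qquad b_i=\alpha_i\e_1+y_i,\quad y_i\perp\e_1\quad(i\ge2).
$$
The stabilizer is infinite exactly where all $y_i$ vanish. Blow up this locus and write $y_i=sz_i$. Again some $z_i\cdot z_j$ is nonzero, and we may assume $z_2\cdot z_2\ne0$. This open set is induced from the affine space with coordinates $t,s,\alpha_i,\kappa_i,\gamma_i$ on which
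$$
a_1=t\e_1,\quad a_2=t(\alpha_2\e_1+s\e_2),\quad a_i=t(\alpha_i\e_1+s\kappa_i\e_2+s\gamma_i\e_3)\quad(i\ge3).
$$
The remaining group consists of the diagonal matrices in $SO(3)$. The element $\diag(1,-1,-1)$ changes the sign of $s$ only, and $\diag(-1,-1,1)$ changes the signs of $t,\gamma_3,\dots,\gamma_h$ only. So the partial desingularization is covered by translates of
$$
\cc^{2h-2}\times(\cc^{h-1}/\pm1).
$$
Blowing up its singular locus amounts to blowing up the ideal $(t,\gamma_3,\dots,\gamma_h)$ before taking the quotient. The result $K_0$ is smooth, and its $GL(h)$-translates cover $\bK_Y$.

Work where $\delta\in\{t,\gamma_3,\dots,\gamma_h\}$ generates this ideal. Then $u=t/\delta$, $v=\delta^2$ and $w=s^2$ are regular functions on the quotient. Put
$$
e_1=t\e_1,\qquad e_2=ts\e_2,\qquad e_3=ts\delta\e_3 .
$$
We have $a_1=e_1$, $a_2=\alpha_2e_1+e_2$ and $a_i=\alpha_ie_1+\kappa_ie_2+(\gamma_i/\delta)e_3$. Also
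$$
e_2\times e_3=uvw\,e_1,\qquad e_3\times e_1=uv\,e_2,\qquad e_1\times e_2=u\,e_3 .
$$
One of $u,\gamma_3/\delta,\dots,\gamma_h/\delta$ equals $1$. So $\cM_1$ becomes free with basis $e_1,e_2,e_3$, and
$$
\beta=u\cdot\diag(vw,v,1).
$$
The entries of $\beta$ generate $(u)$, and the $2\times2$ minors of $\bar\beta$ generate $(v)$. Therefore $\bK_Y$ maps to $\bS_Y$, to $\bN_Y$, and to the blow-up $K'$ of $\bN_Y$ in the statement.

The morphism $\bK_Y\to K'$ is proper, and it is an isomorphism over the stable locus $Y^s$. The complement of $Y^s$ in $K_0$ is given by $ts=0$. It has three components: the exceptional divisor and the proper transforms of $\{t=0\}$ and $\{s=0\}$. As $GL(h)$ is connected, it preserves each component of $\bK_Y-Y^s$. So every component meets $K_0$, and there are exactly three. On the other hand, $K'-Y^s$ contains at least three prime divisors, coming from the two blow-ups and from $\det\beta=0$. Thus no divisor is contracted. A proper birational morphism of smooth varieties which contracts no divisor is an isomorphism.
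\end{proof}

By Proposition \ref{local}, the birational maps $\bK\dashrightarrow\bN\dashrightarrow\bS$ are holomorphic over $M^{\le2}$, hence regular there. The local centers glue, since they are the reduced loci over which these maps are not isomorphisms. This proves all the assertions of Theorem \ref{main} over $M^{\le2}$.

\section{Three summands}\label{three}

We begin with an arbitrary point $m=[S_1\oplus\dots\oplus S_\ell]$ of $M^\circ$. Here $H=(\cc^*)^\ell/\cc^*$ and $\cc[W]=\cc[x_e:e\in\sE]$, where $\sE$ is the set of arrows of a quiver with vertices $1,\dots,\ell$. For $i\ne j$ there are $(g-1)\,\mathrm{rk}S_i\,\mathrm{rk}S_j\ge1$ arrows from $i$ to $j$.

Let $\partial:\zz^\sE\to\zz^\ell$ be the boundary map. The weight of the monomial $x^u$ is $\partial u$, and the characters of $H$ are the elements of the image of $\partial$. For such a $\mu$, let $\cM_\mu$ be the span of the monomials of weight $\mu$. Each character of $H$ occurs in $U_k$ for all large $k$. So $\bN_Y$ is the simultaneous blow-up of finitely many of the rank one modules $\cM_\mu$, and all of them become invertible on it.

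The following description of its charts is of the kind familiar from toric Hilbert schemes \cite{SST}. Let $R\subset\cc(Y)$ be a finitely generated $\cc[Y]$-algebra. Call $v\in\nn^\sE$ \emph{minimal} for $R$ if $x^{u-v}\in R$ for all $u\in\nn^\sE$ with $\partial u=\partial v$.

\begin{lemma}\label{chart}
Suppose that every weight is $\partial v$ for some minimal $v$, and that the quotients $x^{u-v}$, with $v$ minimal and $\partial u=\partial v$, generate $R$. Then $\Spec R$ is an open subset of $\bN_Y$.
\end{lemma}
\begin{proof}
Choose finitely many minimal $v$ whose quotients generate $R$ and whose weights suffice to define $\bN_Y$. In the simultaneous blow-up of the $\cM_{\partial v}$, consider the open set on which each chosen $x^v$ generates its module. It is affine, and its ring is generated by these quotients.
\end{proof}

\begin{proposition}\label{bad}
If $m\in M^\circ$ has length $3$, then $\bN$ is singular at a point over $m$, and $\tilde M\dashrightarrow\bN$ is undefined at a smooth point of $\tilde M$ over $m$.
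\end{proposition}
\begin{proof}
For $i\ne j$ choose an arrow from $i$ to $j$, with coordinate $x_{ij}$. Let $R$ be generated by the ratios $x_e/x_{ij}$, for the other arrows $e:i\to j$, and by the six elements
$$
z_{ijk}=x_{ij}x_{jk}/x_{ik},\qquad\{i,j,k\}=\{1,2,3\}.
$$
Call a monomial in the $x_{ij}$ reduced if no vertex is both a head and a tail of its arrows. Using $x_{ij}x_{jk}=z_{ijk}x_{ik}$ and $x_{ij}x_{ji}=z_{ijk}z_{jik}$, we can write any monomial as an element of $R$ times a reduced monomial. On three vertices, the arrows of a reduced monomial have a common head or a common tail, so the monomial is determined by its weight. Hence $\cc[Y]\subset R$ and reduced monomials are minimal. By Lemma \ref{chart}, $\Spec R$ is open in $\bN_Y$.

The $z_{ijk}$ generate a field of transcendence degree 4, and the $2\times2$ minors of
$$
\begin{pmatrix}z_{123}&z_{231}&z_{312}\\ z_{321}&z_{132}&z_{213}\end{pmatrix}
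$$
vanish. The variety of $2\times3$ matrices of rank at most 1 is irreducible of dimension 4. So $\Spec R$ is the product of this variety with an affine space. It is singular where all $z_{ijk}$ vanish, and these points lie over $0$.

Next, in the blow-up of $W$ at $0$, take the chart $t=x_{12}$, $y_e=x_e/t$. Let $o$ be the point where $t=0$, $y_e=0$ for the arrows $e:1\to3$, and $y_e=1$ for all other arrows. The convex hull of the weights of $x_{12},x_{21},x_{23},x_{32}$ contains $0$ in its interior. So $o$ is stable, and the later steps of Kirwan's procedure do not affect it. An element of $H$ fixing $o$ multiplies $x_{12},x_{21},x_{23},x_{31}$ by one scalar $c$. The cycles $1\to2\to1$ and $1\to2\to3\to1$ give $c^2=c^3=1$. So the stabilizer is trivial, and $o$ gives a smooth point of $\tilde M$.

The module $\cM_\mu$ containing $x_{13}$ is generated by the arrows $1\to3$ and the paths $1\to2\to3$. Near $o$, its pull-back modulo torsion is the ideal
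$$
t\cdot\bigl(t,\ y_e\text{ for }e:1\to3\bigr).
$$
This ideal is not principal, so there is no lift to $\bN_Y$ near $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that (2) and (3) fail if $\ell(m)\ge3$. By properness, the set where (2) fails is closed in $M$, and so is the set where (3) fails. Write the polystable bundle of $m$ as a sum of three nonzero bundles. Each of them is a limit of stable bundles with the same determinant. Twisting these by general line bundles near $\cO_X$, subject to keeping the total determinant, makes them pairwise non-isomorphic. So $m$ is a limit of points to which Proposition \ref{bad} applies. Finally, points of length at least 3 exist if and only if $\gcd(r,d)\ge3$.
\end{proof}

We record a description of the cycles over a point $m\in M^\circ$ of any length. With $f:\bN_Y\to Y$ the projection, the subscheme
$$
\cZ=\Spec\textstyle\bigoplus_\mu f^\flat\cM_\mu\subset\bN_Y\times W
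$$
is flat over $\bN_Y$, and its general fiber is an $H$-orbit. Let $C\in\varphi^{-1}(m)$, and let $Z\subset W$ be the corresponding fiber. The points of $Z$ are nilpotent representations, and every weight space of $\cc[Z]$ is one-dimensional. By Proposition \ref{local},
\begin{equation}\label{fiber}
C_x\cong(Z\times\pp E_x^*)\git H .
\end{equation}
The next lemma is a standard consequence of unimodularity; compare \cite[Ch.~10]{St}.

\begin{lemma}\label{reduced}
$Z$ is reduced, and hence so is $C_x$.
\end{lemma}
\begin{proof}
Approach $C$ along an arc coming from a point of $W(\cc((t)))$ with nonzero coordinates, of valuations $c_e$. Then $x^v$ is nonzero on $Z$ if and only if $v$ minimizes $\sum c_eu_e$ among the $u\in\nn^\sE$ with $\partial u=\partial v$. Since $\partial$ is totally unimodular, such a $v$ also minimizes among real $u\ge0$ \cite[Ch.~19]{Sc}. So every positive multiple of $v$ is a minimizer for its own weight, and $x^v$ is not nilpotent. The nilradical is graded and each weight space is spanned by a monomial, so the nilradical is zero.
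\end{proof}

\begin{remark}
Replacing the Hilbert scheme by the Chow variety does not remove the indeterminacy. If the map to the Chow variety were regular at the image of $o$, all Hecke cycles arising as limits there would have the same support. By Lemma \ref{reduced} they would coincide, and Zariski's main theorem would contradict Proposition \ref{bad}.
\end{remark}

\section{Many summands}

In this section we prove Theorem \ref{universal}. We may assume $P\ne0$. Let $\Gamma$ be the group generated by $P$, partially ordered by $a\le b$ if $b-a\in P$. The first step encodes the relations of $P$ by triple points of three families of parallel lines. Encoding arithmetic by incidences is an idea of von Staudt, used for universality theorems by Mn\"ev \cite{Mn}. Here we must also keep all the relevant elements of $\Gamma$ comparable.

\begin{lemma}\label{web}
There are $L\in P$ and finite totally ordered sets $A_1,A_2,A_3\subset P$, each containing $0$, with the following properties. Here $a_i$ ranges over $A_i$.
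\begin{enumerate}
\item Every element $L-a_1-a_2-a_3$ lies in $P\cup-P$.
\item Those which lie in $P$ generate $P$.
\item Let $\Lambda$ be the abelian group with generators $[L]$ and $[a]_i$ for $a\in A_i$, and with relations $[0]_i=0$ and $[a_1]_1+[a_2]_2+[a_3]_3=[L]$ whenever $a_1+a_2+a_3=L$. Then the natural map $\Lambda\to\Gamma$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_j$ be generators of $P$, and let $B$ consist of the elements $\pm\sum c_jp_j$ with $0\le c_j\le c$. Take $c$ so large that the group of relations among the $p_j$ is generated by relations with coefficients of absolute value at most $c$. Then any map $\eta$ from $B$ to an abelian group satisfying
\begin{equation}\label{additive}
\eta(0)=0,\qquad\eta(b_1)+\eta(b_2)+\eta(b_3)=0\ \text{ whenever }\ b_1+b_2+b_3=0
\end{equation}
extends to a homomorphism on $\Gamma$. Put $\omega=c\sum p_j$, so that $-\omega\le b\le\omega$ for $b\in B$.

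A \emph{line} has a direction $i\in\{1,2,3\}$, a position $k\in\zz$ and a mark $b\in B$. Its \emph{value} is $3k\omega+b$. A \emph{triple} means three lines of distinct directions. We use three kinds of lines.
\begin{itemize}
\item \emph{Blocks.} For each $(b_1,b_2,b_3)\in B^3$ with sum $0$, take a triple with these marks and with positions of sum $0$. Take also one special block, with all three marks $-\omega$ and with positions of sum $1$.
\item \emph{Links.} For any two lines from different blocks, with different directions, opposite marks and positions $k,k'$, take a line in the third direction with mark $0$ and position $-k-k'$.
\item \emph{The grid.} In each direction, take all lines with mark $0$ and $T\le|k|\le5T$. Here $T$ exceeds twice the absolute value of every earlier position.
\end{itemize}
For any two directions, the positions of the block lines in those directions are independent integer parameters. Choose them generically. Then lines of the same direction have distinct positions. Moreover, if a triple has position sum $0$ and contains two block lines, then it is a non-special block, or a link together with its two defining lines. In both cases its marks sum to $0$.

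Let $A_i$ be the set of values in direction $i$, translated by $15T\omega$, and let $L=45T\omega$. Values increase strictly with position. So $A_i$ is totally ordered, with least element $0$. For a triple, $a_1+a_2+a_3-L$ is the sum of the values. It is $\ge0$ if the position sum is positive, and $\le0$ if the position sum is negative. If the position sum is $0$, then either the marks sum to $0$ or at most one of them is nonzero. This proves (1). A block line with mark $-p_j$ and position $k$, together with grid lines at $3T$ and $-3T-k$, gives (2).

For (3), write $[\lambda]\in\Lambda$ for the generator belonging to a line $\lambda$, and $F_i(k)$ for that of the grid line with direction $i$ and position $k$. If $i\ne j$ and $k$, $k+1$, $k'$, $k'+1$, $k+k'+1$ are grid positions, then comparing two triples gives
$$
F_i(k+1)-F_i(k)=F_j(k'+1)-F_j(k').
$$
Each admissible $k'$ can be paired in this way with $k=T$ or with $k=-T-1$, and $k'=2T$ can be paired with both. So all these differences equal one element $\theta$, and $F_i(k)-k\theta$ depends only on $i$ and the sign of $k$. Comparing the triples $(T,T,-2T)$ and $(2T,-T,-T)$, and their permutations, shows that the sign does not matter. As $F_i(-5T)=0$, we get $F_i(k)=(k+5T)\theta$ and $[L]=15T\theta$.

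For a line $\lambda$ with position $k$, put $\eta(\lambda)=[\lambda]-(k+5T)\theta$. Then $\eta$ sums to $0$ over any triple whose positions and marks both sum to $0$. It vanishes on the grid. It vanishes on every other line with mark $0$, as we see by adding grid lines at $3T$ and $-3T-k$. Two block lines with different directions and opposite marks therefore have opposite $\eta$: use their link, or the third line of their common block. Every mark occurs on block lines of every direction. So $\eta(\lambda)$ depends only on the mark of $\lambda$.

The non-special blocks now give \eqref{additive}, so $\eta$ extends to a homomorphism $\Gamma\to\Lambda$. The special block gives $\theta=\eta(3\omega)$. Hence $[a]_i=\eta(a)$ and $[L]=\eta(L)$, so $\Lambda\to\Gamma$ is injective. It is surjective by (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\ell=3+|A_1|+|A_2|+|A_3|$, and suppose $\gcd(r,d)\ge\ell$. Then $M^\circ$ has a point of length $\ell$. Label the vertices of its quiver by the elements $i$ of $\zz/3$ and the elements $a$ of the disjoint union of the $A_i$. Choose a set $\sE_0\subset\sE$ of arrows
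$$
\sigma_i:i\to i+1,\qquad\alpha_a:i\to a,\qquad\beta_a:a\to i+1,\qquad\gamma_a:a\to i\qquad(a\in A_i).
$$
They form a strongly connected graph. Its cycle lattice $\Xi=\zz^{\sE_0}\cap\ker\partial$ has the basis
$$
\sigma_1+\sigma_2+\sigma_3,\qquad\alpha_a+\gamma_a,\qquad\alpha_a+\beta_a-\sigma_i .
$$
Define $c:\Xi\to\Gamma$ by sending these to $L$, $a$ and $0$ respectively. The extensions of $c$ to $\zz^{\sE_0}$, which we call \emph{costs}, are given by
$$
\sigma_i\mapsto s_i,\qquad\alpha_a\mapsto t_a,\qquad\beta_a\mapsto s_i-t_a,\qquad\gamma_a\mapsto a-t_a,
$$
with $s_1+s_2+s_3=L$. A cost is \emph{feasible} if all these values lie in $P$. Call $v\in\nn^{\sE_0}$ \emph{tight} if some feasible cost vanishes on its support. In that case $c(u-v)\in P$ for every $u\in\nn^{\sE_0}$ with $\partial u=\partial v$.

\emph{Step 1: every weight $\mu$ is $\partial v$ for a tight $v$.} Choose a linear form $\chi:\Gamma\to\mathbb R$ which is positive on $P-\{0\}$. The real extensions of $\chi\circ c$ which are nonnegative on $\sE_0$ form the polytope
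$$
s_i\ge0,\qquad s_1+s_2+s_3=\chi(L),\qquad0\le t_a\le\min(s_i,\chi(a)).
$$
Minimize one of these extensions over the real flows $u\ge0$ on $\sE_0$ with $\partial u=\mu$. By linear programming duality and total unimodularity \cite[Ch.~7 and 19]{Sc}, there are an integral minimizer $v$ and a vertex of the polytope which vanishes on the support of $v$.

At a vertex, each $t_a$ is $0$, $s_i$ or $\chi(a)$. Also $s_i\in\chi(A_i)$ for at least two $i$. Otherwise two of the $s_i$ could be moved slightly in either sense, keeping their sum fixed and carrying along the $t_a$ equal to them. So the vertex lifts to a cost with $t_a\in\{0,s_i,a\}$ and with $s_i\in A_i$ for two values of $i$. By Lemma \ref{web}, each of the three $s_i$ is comparable with all elements of $A_i$. So the cost of every arrow lies in $P\cup-P$. Applying $\chi$, we see that the cost is feasible and vanishes on the support of $v$.

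\emph{Step 2: the differences $u-v\in\Xi$, with $u\in\nn^{\sE_0}$ and $v$ tight, generate the monoid $c^{-1}(P)$.} Let $P'\subset c^{-1}(P)$ be the monoid they generate. A feasible cost with $s_i=0$ and all $t_a=0$ shows that $P'$ contains $\pm(\alpha_a+\beta_a-\sigma_i)$, and also $\pm(\alpha_a+\gamma_a)$ when $a=0$. Suppose that $p=L-a_1-a_2-a_3\in P$. Take $s=(a_1,a_2,a_3+p)$, $t_{a_i}=a_i$, and all other $t_a=0$. This cost is feasible, and it shows that $P'$ contains $\sum_i(\beta_{a_i}-\gamma_{a_i})$, whose image under $c$ is $p$. If $p=0$, it shows that $P'$ contains the negative of this element too. By Lemma \ref{web}(3), the invertible elements just found generate $\ker c$. By Lemma \ref{web}(2), $c(P')=P$. Hence $P'=c^{-1}(P)$.

\emph{Step 3.} For each $e\in\sE-\sE_0$, choose a tight $v(e)$ with the weight of $e$, and put $y_e=x_e/x^{v(e)}$. Let
$$
R=\cc[c^{-1}(P)][\,y_e:e\in\sE-\sE_0\,].
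$$
Every monomial is a product of $y_e$'s and a monomial in the arrows of $\sE_0$. So tight elements are minimal for $R$; applied to $v=0$, this gives $\cc[Y]\subset R$. By Steps 1 and 2 and Lemma \ref{chart}, $\Spec R$ is open in $\bN_Y$. Since $c^{-1}(P)\cong P\times\ker c$, it is the product of $\Spec\cc[P]$, a torus and an affine space. Scalar multiplication on $W$ acts on $\bN_Y$ and moves any point into the preimage of $Y'$. So every germ of $\Spec R$ is a germ of $\bN$ over $M^\circ$.

For the last assertion, take $P$ generated by $(4,0),(3,1),(1,3),(0,4)$.
\end{proof}

\section{Degree zero}

Let $\xi=\cO_X$. A triple $(E,x,\nu)$ defines a point of $Q$ if and only if $F=\ker(E\to\cc_x)$ has no nonzero subsheaf of degree $\ge0$, that is, if and only if $F$ is stable. Conversely, if $F$ is stable of degree $-1$, then every bundle $E\supset F$ with $E/F\cong\cc_x$ is semistable. So we have a projective bundle
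$$
p:Q\to M_X,\qquad p^{-1}(F)=\pp(F(x)/F).
$$
Its vertical tangent space at $(E,x,\nu)$ is $\Hom(E_x/\ker\nu,\ker\nu)\otimes T_xX$. Hence the relative tangent bundle $T_p$ restricts to the cotangent bundle on $\pp E_x^*$ when $E$ is stable.

Let $\Theta$ be the ample determinant line bundle on $M$ \cite{DN}. The universal extension over $p^{-1}(F)$ is an extension of $\cc_x\boxtimes\cO(-1)$ by $F\boxtimes\cO$. Taking determinants of cohomology shows that $\psi^*\Theta$ restricts to $\cO(1)$. So $\psi$ is finite on the fibers of $p$. These remarks apply to any rank and any determinant of degree 0.

\begin{lemma}\label{extend}
Let $F$ be a stable bundle of degree $-1$ and of any rank, and let $\iota:F\to D$ be an inclusion of bundles with cokernel $\cc_x$. Then every homomorphism $f:F\to D$ extends to $D$.
\end{lemma}
\begin{proof}
For small $t$, the determinant of $\iota+tf$ is a nonzero section of $\cO_X(x)$. So $\iota+tf$ has cokernel $\cc_x$, and it defines a point of $\pp(F(x)/F)$ lying over $[D]$. There are only finitely many such points, so this point is independent of $t$. Thus $\iota+tf=g_t\iota$ with $g_t\in\Aut(D)$, and $t^{-1}(g_t-1)$ extends $f$.
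\end{proof}

Let $\bN^\circ=\varphi^{-1}(M^\circ)$ if $r\ge3$, and $\bN^\circ=\bN$ if $r=2$.

\begin{lemma}\label{embed}
For $C\in\bN^\circ$, the map $p:C\to M_X$ is a closed immersion.
\end{lemma}
\begin{proof}
We must show that $C\cap p^{-1}(F)$ contains no subscheme of length 2. If $r=2$, then $|\Theta|$ has no base points \cite{Ra}. So $\psi$ embeds the line $p^{-1}(F)$, and the claim follows because $C$ lies in a fiber of $\psi$.

Now let $\varphi(C)\in M^\circ$, and use the description \eqref{fiber}. A subscheme of length 2 spans a line $\pp(T/F)$, where $F\subset T\subset F(x)$ and $\deg T=1$. Since $F$ is stable, all subsheaves of $T$ have degree at most 1. Let $T_0$ be one of degree 1 and of least rank. Then $T_0$ is stable, $T_0+F=T$, and $F_0=T_0\cap F$ is stable of degree $-1$. If $E_w$ is a point of the line, then $E_w\cap T_0$ is a subbundle of $E_w$ of degree 0, with quotient $T/T_0$. For $w\in Z$ it is therefore given by the restriction $w|_J$ of $w$ to a set $J$ of vertices, and $J$ depends only on $T/T_0$.

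Suppose first that the subscheme consists of two points $E_w,E_{w'}$, with $w,w'\in Z$. Put $D=E_w\cap T_0$ and $D'=E_{w'}\cap T_0$, so that $D\cap D'=F_0$ and $D+D'=T_0$. Let $\alpha:D\to D'$ be a homomorphism. By Lemma \ref{extend}, $\alpha|_{F_0}$ extends to $D'$, so $\alpha$ extends to $T_0$. Comparing slopes gives $\alpha=0$. On the other hand, $\cZ\times_{\bN_Y}\cZ$ is flat over $\bN_Y$, so $(w,w')$ is a limit of pairs lying in one $H$-orbit. The two members of such a pair have isomorphic restrictions to $J$. By semicontinuity there is a nonzero homomorphism $w|_J\to w'|_J$, hence a nonzero $\alpha$. This is a contradiction.

Suppose next that the subscheme is a tangent vector at $E_w$. Lift it to a $\cc[\varepsilon]/(\varepsilon^2)$-point $\tilde w$ of $Z$. Moving along the line deforms $D=E_w\cap T_0$ to first order. By the equivalence of categories in section 3, this deformation is given by $\tilde w|_J$. Join two vertices of $J$ when some arrow between them is nonzero at $w$. Let $J'$ be a connected component, and let $I$ be the corresponding direct summand of $D$. We compute the component $\zeta\in\Ext^1(I,I)$ of the deformation class in two ways.

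Choose a spanning tree of $J'$ made of arrows which are nonzero at $w$. Acting by $H$ over $\cc[\varepsilon]/(\varepsilon^2)$, we may assume that their coordinates at $\tilde w$ are constant. For any arrow $e$ within $J'$, there are monomials $x^u,x^v$ in the tree arrows such that $x_ex^u$ and $x^v$ have the same weight. This weight space of $\cc[Z]$ is spanned by $x^v$, so $x_e$ is constant at $\tilde w$ too. Hence $\zeta=0$.

However, up to a nonzero scalar, the deformation class is the pull-back by $\nu:D\to\cc_x$ of the class of $0\to D\to T_0\to\cc_x\to0$. The component of the latter in $\Ext^1(\cc_x,I)$ is nonzero, since the projection $D\to I$ cannot extend to the stable bundle $T_0$. Also $\nu|_I\ne0$, and its kernel $F\cap I$ is stable. Lemma \ref{extend} says that $\nu^*:\Ext^1(\cc_x,I)\to\Ext^1(I,I)$ is injective. So $\zeta\ne0$, a contradiction.
\end{proof}

Put $\cV=(p_*\psi^*\Theta)^*$. Then $Q$ is the bundle of lines in $\cV$, and $\cV^*$ is nef because $\psi^*\Theta$ is nef.

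\begin{lemma}\label{section}
For $C\in\bN^\circ$, the space $H^0(C,p^*\cV)$ is spanned by one nowhere vanishing section, which generates the tautological line.
\end{lemma}
\begin{proof}
As $\psi^*\Theta$ is trivial on $C$, the Euler sequence restricts to
$$
0\to\cO_C\to p^*\cV|_C\to T_p|_C\to0 .
$$
Since $C$ is flat over $X$, it is enough to show that $H^0(C_x,\cO)=\cc$ and $H^0(C_x,T_p)=0$ for all $x$. The scheme $C_x$ is a flat limit of spaces $\pp E_x^*$. So it is connected, and $c_{r-1}(T_p^*)$ has degree $r$ on it.

Assume that $C_x$ is reduced. Then $H^0(C_x,\cO)=\cc$. The bundle $T_p^*|_{C_x}$ is a quotient of $\wedge^2p^*\cV^*|_{C_x}$, so it is nef. Hence on any irreducible curve in $C_x$, a section of $T_p$ vanishes everywhere or nowhere. By connectedness, a nonzero section on $C_x$ vanishes nowhere, which contradicts $c_{r-1}\ne0$.

If $C_x$ is not reduced, then $r=2$ and $\varphi(C)=[S\oplus S]$ by Lemma \ref{reduced}. In this case $Q_Y=\Proj\bigoplus\cM_j$, so $C_x$ is a plane double line by the proof of Lemma \ref{lemN}. Its nilradical is $\cO_{\pp^1}(-1)$, and $T_p$ has degree $-1$ on the underlying line. Both assertions follow.
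\end{proof}

\begin{proof}[Proof of Theorem \ref{degzero}]
By Lemma \ref{embed}, $C\mapsto p(C)$ is a dominant morphism $j:\bN^\circ\to\bN'$. Fix $C\in\bN^\circ$. By Lemma \ref{section} and semicontinuity, $h^0(\cV)=1$ on all cycles in a neighborhood $V$ of $j(C)$. By Grauert's theorem, after shrinking $V$ there is a nowhere vanishing section of $\cV$ on the universal cycle over $V$. It lifts this cycle to $Q$, and so gives a morphism $j':V\to\Hilb(Q)$. Lemma \ref{section} shows that $j'j$ is the identity on $j^{-1}(V)$. As $j$ is dominant, $j'$ maps into $\bN$, and into $\bN^\circ$ after shrinking $V$ again. Then $jj'$ is the identity on a dense subset of $V$, hence on $V$. Therefore $j$ is an open immersion. For $r=2$ it is proper, so it is an isomorphism.

Let $r\ge3$. The assertions on singularities now follow from Proposition \ref{bad} and Theorem \ref{universal}. Suppose that $\bK\dashrightarrow\bN'$ is regular at a point over $M^\circ$. Approach this point along an arc in $M^s$. The limit of the arc in $\bN$ lies in $\bN^\circ$, so the point maps into $j(\bN^\circ)$, and $\rho$ is regular there. By Proposition \ref{bad}, this cannot hold at all points over $M^\circ$.
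\end{proof}

\begin{remark}
For $r=2$, Theorems \ref{main} and \ref{degzero} give a new proof that $\bK\to\bN'$ is a blow-up with smooth center, as shown in \cite[Theorem 4.1 and \S7]{CCK}. Our $\bS$ is then Seshadri's desingularization, since by \cite[\S5]{KL} and \cite[\S7]{CCK} both arise from $\bN'$ by contracting the $\pp^5$-bundles of conics over $Gr(3,g)$.
\end{remark}

\section{Cohomology computation}

Assume that $\gcd(r,d)=2$, so that $\bN$ is smooth and projective. We write $P(\cdot)$ for the virtual Poincar\'e polynomial in the variable $t$. It is additive on stratifications, and it is the usual Poincar\'e polynomial for smooth projective varieties. Put $q=t^2$ and $[k]=1+q+\dots+q^{k-1}$, and let $h=\frac14r^2(g-1)+1$ as before.

Let $M'$ be the moduli space of stable bundles of rank $r/2$ whose determinant is a fixed square root of $\xi$. It is smooth, projective and simply connected \cite{AB}. Put
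$$
A(t)=P(M'),\qquad B(t)=P(\fR)/P(G).
$$
Both functions are known, being given by the Harder--Narasimhan recursion \cite{HN,AB}.

\begin{proposition}
The Poincar\'e polynomial of $\bN$ is
\begin{align*}
P(\bN)={}&B(t)+\frac{q-2q^h+q^{2h-2}}{2(1-q)^2}(1+t)^{2g}A(t)^2+\frac{q-q^{2h-2}}{2(1-q^2)}(1-t)^{2g}A(-t^2)\\
&+2^{2g}A(t)\,\frac{q(1+q^2)(1-q^h)(1-q^{h-1})(1-q^{h-2})}{(1-q)^2(1-q^2)} .
\end{align*}
\end{proposition}
\begin{proof}
Let $\Sigma$ be the variety of ordered pairs $(S_1,S_2)$ of stable bundles with $S_1\oplus S_2\in M$. Its diagonal $\Delta$ consists of $2^{2g}$ copies of $M'$, so $\delta=P(\Delta)=2^{2g}A(t)$. The map $(L,S_1,S_2)\mapsto(S_1\otimes L,S_2\otimes L^{-1})$ presents $\Sigma$ as the quotient of $\mathrm{Pic}^0(X)\times M'\times M'$ by the group of $(r/2)$-torsion line bundles. This group acts trivially on rational cohomology \cite{HN}. So the graded traces on $H^*(\Sigma)$ of the identity and of the interchange of $S_1$ and $S_2$ are
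$$
a_+=(1+t)^{2g}A(t)^2,\qquad a_-=(1-t)^{2g}A(-t^2).
$$

We compare $\bN$ with the stack $[\fR/G]$; they agree over $M^s$. Over $(\Sigma-\Delta)/\zz_2$, the stack consists of nonsplit extensions, with trivial stabilizer, and of direct sums, with stabilizer $\cc^*$ inverted by the interchange. Over $\Delta$ it consists of nonsplit extensions, with stabilizer $\cc$, and of direct sums, with stabilizer $SO(3)$. As $\dim\Ext^1(S_1,S_2)=h-1$ for $S_1\not\cong S_2$, we get
$$
B=P(M^s)+(a_+-\delta)[h-1]+\frac{a_+-\delta}{2(q-1)}+\frac{a_--\delta}{2(q+1)}+\delta\Bigl(\frac{[h]}{q}+\frac1{q^3-q}\Bigr).
$$
By subsection \ref{middle}, the part of $\bN$ over $(\Sigma-\Delta)/\zz_2$ is the quotient of a $\pp^{h-2}\times\pp^{h-2}$-bundle over $\Sigma-\Delta$ by the interchange. The part over $\Delta$ is a proper, analytically locally trivial fibration whose base has simply connected components, so $P$ is multiplicative for it. Its fiber is described by Lemmas \ref{lemS} and \ref{lemN}. Therefore
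\begin{align*}
P(\bN)={}&P(M^s)+\frac{a_+-\delta}2[h-1]^2+\frac{a_--\delta}2\cdot\frac{1-q^{2h-2}}{1-q^2}\\
&+\delta\bigl([6]\,P(Gr(3,h))+q^{h-2}P(Gr(2,h))\bigr).
\end{align*}
Now subtract the first equation from the second, insert $P(Gr(k,h))=\prod_{i=1}^k(1-q^{h+1-i})/(1-q^i)$, and collect the coefficients of $a_+$, $a_-$ and $\delta$.
\end{proof}

For $r=2$ we have $h=g$, $A=1$ and
$$
B=\frac{(1+t^3)^{2g}-t^{2g-2}(1+t)^{2g}}{(1-t^2)(1-t^4)} .
$$
This recovers the formula of \cite[\S8]{CCK}, except that the factor $1-t^{2g}$ in the last term of the arXiv version should read $1-t^{2g-2}$, as Poincar\'e duality also requires.

\end{document}
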